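\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Chaos, rejuvenation and multiple memory in 3d model spin-glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effect of temperature changes is analyzed rigorously in two Ising spin-glasses with independent, temperature-independent Gaussian couplings. For the Edwards--Anderson model on the cubic lattice, with an arbitrarily small concentration $c>0$ of interstitial spins, chaos is proved between any two temperatures, with an overlap length at most of order $1/(c\,\Delta T^2)$. For single-spin-flip dynamics at low temperature on the 3d Migdal--Kadanoff lattice, domains are proved to grow as $(T\ln t_w)^{1/2}$ and to start afresh after a temperature shift. The order built during any number of stops is shown to disappear on further cooling and to return, stop by stop, on re-heating. Neither chaos nor a separation of time scales is assumed.
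\end{abstract}

\maketitle

\section{Introduction}

A spin-glass whose cooling is halted at several temperatures recalls each halt when it is heated again \cite{Jonason,Jonsson}. Jonsson, Jonason, J\"onsson and Nordblad \cite{Jonsson} explained this qualitatively within the droplet model \cite{FH}, by letting the domain structures of different temperatures coexist on different length scales. They left open whether this picture can be established for a model Ising spin-glass. The effect has since been reproduced in large simulations \cite{Janus}, but to our knowledge it has not been proved for the microscopic dynamics of a frustrated finite-dimensional model.

This paper gives such a proof on the 3d hierarchical lattice, for any number of stops (Theorem \ref{t:multi}). The method used for chaos also works on the cubic lattice with dilute interstitial spins (Theorem \ref{t:chaos}). This appears to be the first proof of chaos with temperature in a short-range spin-glass with independent couplings in Euclidean space. Memory on the cubic lattice is not proved here.

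\section{The droplet model}

The interpretation of Ref.~\cite{Jonsson} needs the following properties.

\begin{itemize}
\item[i)] A wait time $t_w$ at temperature $T$ produces equilibrium order up to a length $R\sim(T\ln t_w)^{1/\psi}$.
\item[ii)] The equilibrium patterns at two temperatures are unrelated beyond a finite overlap length \cite{BM}.
\item[iii)] After a temperature shift, growth begins again, however long the earlier wait was (rejuvenation).
\item[iv)] The earlier structure survives on long scales, and a comparatively short stay at the earlier temperature restores it (memory).
\end{itemize}

Existing theories obtain iii) and iv) by postulating i) or ii). The ghost domain scenario \cite{YLB,Ghost} changes the target state by hand. It was solved in the spherical Mattis model and simulated in the Ising one. Sasaki and Martin \cite{SM} and Scheffler, Yoshino and Maass \cite{SYM} come closest to the present work. They use the hierarchical lattice, find chaos numerically, and replace the spin dynamics by an effective one in which the levels thermalize in turn. The idea that slow spins keep the memory while fast ones reorder is due to these papers and to Refs.~\cite{MV,BDHV}. The idea that frustrated clusters give temperature-dependent effective couplings, and thereby rejuvenation, is due to Miyashita and Vincent \cite{MV}.

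On the rigorous side, chaos with temperature is known for mean-field spin-glasses \cite{Pan,AL}. It has also been treated for directed polymers, where a temperature change acts as a change of disorder \cite{GGH}. In short-range spin-glasses, chaos has been proved under random perturbations of the bonds \cite{Cha,CKS}. Equilibrium order on hierarchical lattices was proved by Collet and Eckmann \cite{CE} for very many branches, and recently by Pei \cite{Pei} for the 3d lattice. Pei's theorem is the only spin-glass result used below without proof.

\section{Models and protocols}

The energy is $-\sum J_{xy}\sigma_x\sigma_y$, with $\sigma_x=\pm1$ and independent standard Gaussian $J_{xy}$. Gibbs averages are written $\langle\cdot\rangle_T$, and $\E$ averages over all randomness. Summing out a spin with two bonds $a,b$ leaves the coupling
\begin{equation}
h_T(a,b)=T\,{\rm artanh}\Big(\tanh\frac aT\tanh\frac bT\Big),\qquad
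\partial_ah_T=\frac{\sinh(2b/T)}{\cosh(2a/T)+\cosh(2b/T)}.
\label{e:h}
\end{equation}
It is odd in each argument, and $|h_T|\le\min(|a|,|b|)$.

\emph{Cubic model.} Take a finite box or torus of the simple cubic lattice, with a coupling $J_0$ on each edge. Independently with probability $c$, an edge also carries an interstitial spin, joined to its two ends by $J_1$ and $J_2$. The lattice spins then have effective couplings $\cJ(T)=J_0+n\,h_T(J_1,J_2)$, where $n\in\{0,1\}$ is the occupation number.

\emph{Hierarchical model.} A cell of level 0 is a bond. A cell of level $j+1$ has four parallel branches between its two \emph{terminals}, each branch being two level-$j$ cells in series. A level-$j$ cell has length $2^j$ and $8^j$ bonds, so the dimension is three. The sample is a cell of level $N$.

The branch midpoints of level-$j$ cells have \emph{rank} $j$ and $2\cdot4^{j-1}$ neighbors. The two terminals of the sample have rank $N+1$. All neighbors of a site of rank at least 2 have rank 1, and hence two bonds. Theorem A(ii) of Ref.~\cite{Pei} states that there is $C_0$ such that, for all sufficiently small $T$,
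\begin{equation}
\E\big[1-\langle\sigma_x\rangle_T^2\big]\le C_0T
\label{e:pei}
\end{equation}
for every interior site of a cell of any level, with any fixed values of its terminals.

The dynamics is the ordinary heat bath: each spin is redrawn from its conditional Gibbs law at the rings of its own rate-one Poisson clock. The initial configuration is arbitrary. The field is zero unless stated otherwise.

\emph{Protocols.} A protocol is a fixed finite number of \emph{stages}. The duration of each stage is, up to a bounded factor, a fixed positive power of one large time $t$. A stage of duration $t_w$, in which the temperature varies in any prescribed way below a fixed bound $T$, is assigned the \emph{length}
\begin{equation}
R=(T\ln t_w)^{1/2}.
\label{e:R}
\end{equation}
A \emph{stop} is a stage at constant temperature $T$. All temperatures in a protocol are at most $T_*\le1$, a small absolute constant below which Eq.~(\ref{e:pei}) and Lemma \ref{l:freeze} hold.

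We let $t\to\infty$, with $N$ larger than every level considered. A quantity is \emph{negligible} if it is $O(t^{-\epsilon})$ for some $\epsilon>0$, uniformly in $N$, in the position and in the initial state. A union of $(\ln t)^{O(1)}$ events of negligible probability has negligible probability. Negligible and $o(1)$ terms may depend on the temperatures and exponents of the protocol. The letter $C$ denotes absolute constants.

\emph{Order parameter.} Let $\sigma$ be the current configuration and $\tau$ an independent equilibrium configuration of the same sample at $T$. Choose uniformly a cell of length $L=2^l\ge4$, and let $q$ be the mean of $\sigma_x\tau_x$ over its rank-2 sites, which are a finite fraction of all sites. Put
\begin{equation}
Q_T(L)=\E q^2 .
\end{equation}
Thus $Q_T(L)\approx1$ means that a region of size $L$ lies within one domain of the pattern belonging to $T$. The $q$ of a cell is the mean of those of its subcells, so $Q_T(L)$ is non-increasing in $L$.

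\section{Results and discussion}

\subsection{Aging characteristics}

We begin on the hierarchical lattice, by bounding the barriers from both sides.

\begin{lemma}\label{l:freeze}
There are absolute constants $\kappa,H_0,T_*>0$ with the following property. Let $4^k$ be of order $\ln t$. Consider consecutive stages, not including the first one of the protocol, each with $R^2\le\kappa4^k$. The probability that a given site of rank $>k$ flips during these stages is negligible. This holds uniformly in any prescribed time-dependent field with $|H|\le H_0$.
\end{lemma}

\begin{proof}
The site $z$ has $D\ge4^k$ neighbors $y$. Each has a bond $J_y$ to $z$ and one other bond $J_y'$, and all these bonds are distinct. For $0<\vartheta\le1$ define
\[
\Delta_y=(|J_y|-|J_y'|-H_0)_+,\qquad
Z_y=\min\{\vartheta|J_y|,\ \min(1,\Delta_y)-\vartheta|J_y|\}.
\]
Then $|Z_y|\le\vartheta|J_y|$. As $\vartheta\to0$, dominated convergence gives $\E Z_y/\vartheta\to\E[|J|\,{\rm sgn}(|J|-|J'|-H_0)]$. At $H_0=0$ this limit equals $\frac12\E\big||J|-|J'|\big|>0$. Fix $H_0$ and $\vartheta$ so small that $4\kappa:=\E Z_y>0$. By the Chernoff bound, $\sum_yZ_y\ge3\kappa D$ except with probability exponentially small in $D$. Fix such couplings.

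Let $d=2/T_-$, where $T_-$ is the smallest temperature bound among the stages of the protocol. For a time $t'$, let $1/\beta$ be the largest bound among the stages meeting $[t'-d,t']$. At a ring of $y$, draw a uniform mark and set $y$ against its bond to $z$ if the mark is below the heat-bath probability of that outcome. In the window considered, this probability is at most $e^{-2\beta\Delta_y}$, whatever the other spins do.

Put $W_y=-|J_y|$ if $y$ has no ring in the window or if its last mark is below $e^{-2\beta\Delta_y}$. Otherwise put $W_y=|J_y|$. The $W_y$ are independent of each other and of the clock of $z$. Since $d\ge2\beta$, the negative value has probability at most $2e^{-2\beta\min(1,\Delta_y)}$. The mean of $e^{-2\beta\vartheta W_y}$ is therefore at most $3e^{-2\beta Z_y}$.

Call a flip of $z$ \emph{fresh} if $z$ did not flip during the preceding time $d$. If $z$ has not flipped in the window, the field along $\sigma_z$ is at least $\sum W_y-H_0$. A ring at $t'$ then flips it with probability at most $\exp[-2\beta\vartheta(\sum W_y-H_0)]$. Fresh flips thus occur at a mean rate of at most
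\[
3^De^{2\beta H_0-6\beta\kappa D}\le e^{-2\beta\kappa4^k},
\]
provided $T_*\ln3\le2\kappa$ and $t$ is large.

Integrate this rate over the stages and over a time $4^k$ preceding them. Apart from its first $d$ time units, a stage contributes at most $t_we^{-2\kappa4^k/T}\le e^{-\kappa4^k/T}$. The remaining times contribute $O(4^k)e^{-2\kappa4^k/T_*}$. A fresh flip therefore has negligible probability.

Finally, except with the negligible probability $(1-e^{-d})^{\lfloor4^k/d\rfloor}$, the clock of $z$ is silent for a time $d$ somewhere in the preceding interval. The first flip after such a silence is fresh.
\end{proof}

Now fix the terminals of a level-$K$ cell, with $4^K$ of order $\ln t$. Let $\mu$ be its Gibbs measure at $T$, $P_v$ the heat-bath semigroup and $\cE$ its Dirichlet form. Let $\Pi_j$ be the conditional expectation given the spins of rank $>j$. Acting on a probability density, $\Pi_j$ equilibrates all level-$j$ cells at fixed terminals. Both $P_v$ and $\Pi_j$ are self-adjoint in $L^2(\mu)$ and contract every $L^p(\mu)$ norm.

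\begin{lemma}\label{l:gap}
Let $j\le K$, with $4^j$ of order $\ln t$. Except for couplings of negligible probability, every $f$ satisfies
\begin{equation}
\|f-\Pi_jf\|_2^2\le\theta_j\,\cE(f,f),\qquad \theta_j=\exp(20\cdot4^j/T).
\label{e:gap}
\end{equation}
\end{lemma}

\begin{proof}
We use the canonical path method in its cut-width form \cite{BKMP}. Order the interior sites of a level-$j$ cell branch by branch. Within a branch, take the first subcell (recursively), the midpoint and the second subcell. Let $c_j$ be the largest number of bonds joining an initial segment to the remaining interior sites. Then $c_j\le c_{j-1}+2\cdot4^{j-1}$, so $c_j\le4^j$.

Let $W$ be the largest sum of $|J|$ over such a cut, or over the bonds of one interior site. Since $\E e^{|J|}<e^2$, we have $W\le3\cdot4^j$ except with probability $2\cdot8^je^{-4^j}$.

Join two configurations $\sigma,\sigma'$ by changing spins in the chosen order. A step starting from $\zeta$ determines $(\sigma,\sigma')$ once the complementary configuration $\bar\zeta=\sigma\sigma'\zeta$ (a sitewise product) is given. Only bonds of the cut contribute to the energy difference between the two pairs, so $\mu(\sigma)\mu(\sigma')\le e^{4W/T}\mu(\zeta)\mu(\bar\zeta)$. Paths have at most $8^j$ steps, and flip rates are at least $\frac12e^{-2W/T}$. The Cauchy--Schwarz inequality along the paths bounds the variance in this cell by $2\cdot8^je^{6W/T}\le\theta_j$ times its Dirichlet form.

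Given the ranks $>j$, the level-$j$ cells are independent. Subadditivity of the variance for product measures gives Eq.~(\ref{e:gap}).
\end{proof}

The constants $\kappa$ and 20 do not match. At any time there are therefore several levels that are known neither to be frozen nor to be equilibrated. Repairing one level might damage the next, and so on upwards. The following lemma excludes this. It works because free energy differences at level $j$ are at most of order $2^j$, whereas barriers are of order $4^j$.

Fix an integer $m\ge1$ with $\lambda:=4^{-m}\le\kappa/320$. For a stop of duration $t_w$ and length $R$, let $K$ be the smallest integer with $\kappa4^K\ge R^2$, and put
\[
k=K-m,\qquad i=K-2m,\qquad s=t_w^\lambda .
\]
The ratio $2^k/R$ lies between absolute constants. From $R^2\le\kappa4^K<4R^2$ we get
\begin{equation}
\theta_k\le t_w^{1/4},\qquad \theta_i\le s^{1/4},\qquad T\ln s=\lambda R^2\le\kappa4^k .
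\label{e:scales}
\end{equation}

\begin{lemma}\label{l:heal}
Except for couplings of negligible probability, the quantities
\[
\|P_{t_w}f-\Pi_kP_{t_w}f\|_1\qquad\text{and}\qquad\|P_{t_w}f-P_{t_w-s}\Pi_kP_sf\|_1
\]
are negligible, uniformly over probability densities $f$ on the level-$K$ cell.
\end{lemma}

\begin{proof}
The effective coupling $\cJ_{j+1}$ of a cell is a sum of four independent symmetric terms $h_T(\cJ_j,\cJ_j')$. Hence $\E\cosh(z\cJ_{j+1})\le[\E\cosh(z\cJ_j)]^4$, and so $\E e^{z\cJ_i}\le\exp(4^iz^2/2)$.

Summing out the ranks $\le i$ leaves $8^{2m}$ such couplings and fewer than $8^{2m}$ spins. As $4^i=O(R^2)$, all these couplings have modulus below $8^{-2m}R^2/10$, except with negligible probability. Every configuration of the remaining spins then has probability at least
\begin{equation}
2^{-8^{2m}}e^{-R^2/5T}\ge t_w^{-1/4}.
\label{e:min}
\end{equation}
We may also assume $\sum|J|\le3\cdot8^K$. The relative entropy $S=\mu(f\ln f)$ is then $O(8^K)$ for every $f$.

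Next we use free energy dissipation, in the manner of Holley \cite{Holley}. Put $f_v=P_vf$. Its relative entropy decreases at the rate $\cE(f_v,\ln f_v)\ge4\cE(\sqrt{f_v},\sqrt{f_v})$. At some $v\le s$ we therefore have $\cE(\sqrt{f_v},\sqrt{f_v})\le S/4s$. For $g=\Pi_i\sqrt{f_v}$, Eq.~(\ref{e:gap}) gives
\[
\|f_v-g^2\|_1\le2\|\sqrt{f_v}-g\|_2\le(\theta_iS/s)^{1/2},
\]
which is negligible by Eq.~(\ref{e:scales}). The function $g^2$ depends only on the ranks $>i$ and has mean at most one, so $g^2\le t_w^{1/4}$ by Eq.~(\ref{e:min}). Thus $\varphi=P_{s-v}g^2$ is negligibly far from $P_sf$ in $L^1$, and $\|\varphi\|_2^2\le t_w^{1/4}$.

The spectral theorem gives $\cE(P_u\chi,P_u\chi)\le\|\chi\|_2^2/u$ for all $\chi$. By Eq.~(\ref{e:gap}), the operator $(1-\Pi_k)P_u$ and its adjoint $P_u(1-\Pi_k)$ have $L^2$ norm at most $(\theta_k/u)^{1/2}$. Take $u=t_w-s\ge t_w/2$. Applied to $\varphi$, each operator gives a function of norm at most $\sqrt2\,t_w^{-1/4}$. Replacing $\varphi$ by $P_sf$ proves both claims.
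\end{proof}

By Lemma \ref{l:freeze}, the terminals of a level-$K$ cell may be held fixed during the stop. (If the stop opens the protocol, use its second half.) The first estimate of Lemma \ref{l:heal} then gives \emph{local equilibrium}: at the end of the stop, the law of a level-$k$ cell, given the couplings, is a mixture of its Gibbs measures with fixed terminals. The error is negligible in total variation, on average over the couplings. The weights of the mixture may depend on the couplings.

\begin{theorem}[Aging]\label{t:age}
At the end of a stop of length $R$ at $T$, whatever preceded it,
\[
Q_T(L)\ge1-CT-CL/R-o(1).
\]
\end{theorem}

\begin{proof}
We may assume $l\le k$, since otherwise the bound is trivial. In a level-$k$ cell, both $\sigma$ and $\tau$ may be taken to be Gibbs mixtures. Say that a cell has a \emph{wall} if $\sigma\tau$ differs at its two terminals. Exactly half of the subcells of such a cell have a wall.

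In a cell without a wall, $\sigma$ and $\tau$ are independent samples of the same measure, up to a global sign. At an interior site $x$, the product $\sigma_x\tau_x$ differs from its terminal value with probability $(1-\langle\sigma_x\rangle_T^2)/2$. Bound this by the sum over parallel and antiparallel terminals. By Eq.~(\ref{e:pei}), the mean of that sum is at most $C_0T$.

Applying this to the midpoints, the mean fraction $w_j$ of level-$j$ cells with a wall obeys $w_{j-1}\le w_j/2+C_0T$ for $j\le k$. Hence $w_l\le2^{l-k}+2C_0T$. In a level-$l$ cell without a wall, $q^2$ is at least one minus four times the fraction of deviating rank-2 sites. Therefore $Q_T(L)\ge1-w_l-4C_0T-o(1)$.
\end{proof}

\subsection{Temperature shifts: chaos and rejuvenation}

A temperature shift adds no randomness to the bare couplings. However, the effective coupling of a frustrated cluster at one temperature does not determine its value at another. We show that this is enough for chaos.

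Consider a graph whose edges, called \emph{links}, carry independent copies of a pair $(U,V)$ with the same law as $(-U,-V)$. Call a link \emph{good} if $|U|\le M:=34$. Let $r$ be the supremum of the correlation coefficient of $f(U)$ and $g(V)$ on a good link, over odd square-integrable $f$ and $g$. The \emph{gauge flip} at a vertex reverses $U$ on all links at that vertex.

The next lemma combines Chatterjee's path argument \cite{Cha,CKS} with the tensorization of maximal correlation \cite{Wit}.

\begin{lemma}\label{l:path}
Let $F$ be a function of the $U$'s and $G$ a function of the $V$'s, with $|F|,|G|\le1$. Let $B$ be a set of vertices and $x\notin B$. Suppose that $F$ is odd under the gauge flip at $x$ and even under the flip at every other vertex outside $B$. Then $|\E FG|\le\E\,r^{\mathcal N}$, where $\mathcal N$ is the least number of good links on a path from $x$ to $B$.
\end{lemma}

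\begin{proof}
Condition on which links are good. The pairs remain independent and symmetric. Write $F=\sum_SF_S$, where $F_S$ is odd in the links of $S$ and even in the others, and do the same for $G$. These decompositions are orthogonal, and $\E F_SG_{S'}=0$ for $S\ne S'$.

If $F_S\ne0$, then $S$ has odd degree at $x$ and even degree at every other vertex outside $B$. The component of $x$ in $S$ contains a second vertex of odd degree, and so it reaches $B$. Thus $S$ has at least $\mathcal N$ good links.

Conditional expectation given the $V$'s is a tensor product of parity-preserving contractions, one for each link. On odd functions of a good link the factor has norm at most $r$. Hence $|\E F_SG_S|\le r^{\mathcal N}\|F_S\|_2\|G_S\|_2$. Sum over $S$ with the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{l:band}
Suppose that $U$ has density at most $\rho$. Suppose also that, for some $\omega>0$ and $0<\eta\le1$, the law of $(U,V)$ dominates $(\omega/\eta)\,du\,dv$ on the band $|u|\le M$, $|v-u|\le\eta$. Then
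\[
1-r\ge\omega\eta^2/(144\rho M^2).
\]
\end{lemma}

\begin{proof}
Let $f,g$ be odd, with unit variance on a good link. Define
\[
I=\E[(f(U)-g(V))^2;\,{\rm good}],\qquad e(u)=\int_{u-\eta}^{u+\eta}(f(u)-g(v))^2dv .
\]
Then $\int_{-M}^Me\le\eta I/\omega$. If $|u-u'|\le\eta$, the two ranges of $v$ overlap in a length at least $\eta$. Hence $(f(u)-f(u'))^2\le2[e(u)+e(u')]/\eta$.

Cut $[-M,M]$ into $2n$ equal intervals, with $n=\lceil2M/\eta\rceil\le3M/\eta$. Take two independent uniform points of $[-M,M]$ and join them through one independent uniform point in each intermediate interval. There are at most $2n$ steps, each of size at most $\eta$, and each point is used at most twice. Since $f$ is odd, the mean square difference of $f$ at the two ends is $M^{-1}\int_{-M}^Mf^2$. The Cauchy--Schwarz inequality gives
\[
\frac1M\int_{-M}^Mf^2\le2n\cdot\frac4\eta\cdot\frac nM\int_{-M}^Me .
\]
It follows that ${\rm Prob(good)}\le\rho\int_{-M}^Mf^2\le72\rho M^2I/(\omega\eta^2)$. The correlation coefficient of $f$ and $g$ equals $1-I/[2\,{\rm Prob(good)}]$, which gives the claim.
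\end{proof}

\begin{theorem}[Chaos on the cubic lattice]\label{t:chaos}
For each compact interval of positive temperatures there is a constant $C_1$ with the following property. For all $T\ne T'$ in the interval, all $0<c\le1$, all sample sizes and all lattice sites $x,y$ at graph distance $|x-y|$,
\begin{equation}
\big|\E\,\langle\sigma_x\sigma_y\rangle_T\langle\sigma_x\sigma_y\rangle_{T'}\big|\le2e^{-|x-y|/\ell},\qquad
\ell=\frac{C_1}{c\,(T-T')^2}.
\label{e:chaos}
\end{equation}
The second factor may be replaced by any function of the couplings $\cJ(T')$ that is bounded by one.
\end{theorem}

\begin{proof}
Take $U=\cJ(T)$, $V=\cJ(T')$ and $\delta=|T-T'|$. Because of the term $J_0$, the density of $U$ is at most $(2\pi)^{-1/2}$. Also $\E U^2\le2$, so a link is bad with probability less than $24^{-2}$.

By Eq.~(\ref{e:h}), $\partial_ah_T(0,b)=\tanh(b/T)$, whose $T$-derivative is strictly negative for $b\in[1,2]$. By compactness there are $a_0,c_1,c_2>0$, depending only on the temperature interval, such that
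\[
c_1\delta\le|\partial_a(h_{T'}-h_T)|\le c_2\delta\qquad(|a|\le a_0,\ 1\le b\le2).
\]
Moreover $h_{T'}-h_T$ vanishes at $a=0$. Restrict to the event that the interstitial is present and $(J_1,J_2)$ lies in this rectangle. On it, $V-U$ has density at least a constant times $c/\delta$ for $|V-U|\le c_1a_0\delta$. Given such $J_1,J_2$, the density of $U$ on $[-M,M]$ is bounded below. Lemma \ref{l:band} thus applies with $\omega$ proportional to $c$ and $\eta$ proportional to $\delta$. So $1-r$ is at least a constant times $c\,\delta^2$.

Apply Lemma \ref{l:path} with $F=\langle\sigma_x\sigma_y\rangle_T$ and $B=\{y\}$, and let $n=|x-y|$. There are at most $6^n$ self-avoiding paths of $n$ steps from $x$. The probability that one of them has at least $n/2$ bad links is at most $6^n2^n24^{-n}=2^{-n}$. Hence $\E r^{\mathcal N}\le r^{n/2}+2^{-n}$, which gives Eq.~(\ref{e:chaos}).
\end{proof}

Summing over $x$ and $y$, the mean square overlap of the lattice spins at the two temperatures is at most of order $\ell^3$ divided by the volume. The last sentence of the theorem covers aging. Let the interstitials be fast, so that the lattice spins follow heat-bath dynamics with couplings $\cJ(T')$. The state reached after a quench to $T'$ then has no order of the $T$ pattern beyond $\ell$, \emph{for any wait time}. The theorem neither assumes nor proves an ordered phase on the cubic lattice.

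We return to the hierarchical lattice, where no interstitials are needed.

\begin{theorem}[Rejuvenation]\label{t:rej}
Let a stop of length $R$ at $T$ be followed by zero or more stages of length at most $R_e$, where $R_e$ and $L$ are of order $(\ln t)^{1/2}$. At the end, for every fixed $T'\ne T$,
\[
Q_{T'}(L)\le CR_e/\min(L,R)+o(1).
\]
\end{theorem}

\begin{proof}
The links are now the level-1 cells, and $U,V$ are their effective couplings at $T,T'$. Their joint law is the convolution $\nu^{*4}$, where $\nu$ is the law of $(h_T,h_{T'})$. Since $\E U^2\le4$, a link is bad with probability less than $16^{-2}$.

We first check the hypotheses of Lemma \ref{l:band}. For $|a|\le|b|$, Eq.~(\ref{e:h}) gives $|\partial_ah_T|\ge\frac12\tanh(2|b|/T)$. The density of $h_T$ at $u$ is therefore at most a constant times $\int_{|u|}^\infty e^{-b^2/2}\coth(2b/T)\,db$. This is square integrable in $u$, so $U$ has a bounded density.

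At $a=2b>0$ the ratio $\partial_bh_T/\partial_ah_T=2\cosh(2b/T)$ is strictly monotone in $T$. The map $(a,b)\mapsto(h_T,h_{T'})$ is thus locally invertible there, and $\nu$ dominates a multiple of Lebesgue measure on a disc and on its mirror image. Consequently $\nu*\nu$ does so on a disc about the origin, say of radius $2\eta\le2$. Letting $b\to\infty$ shows that the support of $\nu$, and hence that of $\nu*\nu$, contains the diagonal. By compactness, $\nu*\nu$ gives a mass bounded below to every disc of radius $\eta$ centered at $(u,u)$ with $|u|\le M$. Convolving the two bounds gives the required band. Hence $r<1$.

Let $k$ be the level of local equilibrium of the stop, and $j$ the smallest integer with $\kappa4^j\ge R_e^2$. By monotonicity of $Q$ we may assume $l\le k$. We may also assume $l>j$, since otherwise the bound is trivial. By Lemma \ref{l:freeze}, the spins of rank $>j$ in the level-$l$ cell may be held fixed after the stop.

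At the end of the stop $\sigma$ is a Gibbs mixture in this cell, and so is $\tau$. Since $q^2\ge0$, its mean is bounded by the sum over the 16 values of the terminals in $\sigma$ and $\tau$. This removes the coupling-dependent weights. Fix one of the 16 choices.

Pick two rank-2 sites $x,y$ of the cell at random, and let $X,Y$ be their level-$j$ cells. Let $B$ consist of the terminals of $Y$ and those of the level-$l$ cell. At most $4^{l-j}$ of the $8^{l-j}$ subcells meet at any site, so $X$ meets $B$ with probability at most $4\cdot2^{j-l}$. Suppose that it does not, and condition on all couplings inside $X$ and $Y$.

Given the ranks $>j$, the cells $X$ and $Y$ start and evolve independently. The final mean of $\sigma_x$ is an odd, and hence linear, function of the two terminals of $X$. Its coefficients depend only on the couplings in $X$. The same holds for $y$. The final mean $F$ of $\sigma_x\sigma_y$ is therefore a fixed linear combination of the Gibbs correlations at $T$ between a terminal of $X$ and a terminal of $Y$. It depends on the remaining links only through their $U$'s.

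Contract $X$ to one vertex. Then $F$ is odd under the gauge flip there, and even under the flips at the other vertices outside $B$. Likewise $G=\langle\tau_x\tau_y\rangle_{T'}$ depends on the remaining links only through their $V$'s. Lemma \ref{l:path} applies.

A path from $X$ to $B$ crosses some other level-$j$ cell from terminal to terminal. A self-avoiding crossing has $n=2^{j-1}$ links, and each cell has $4^{n-1}$ such crossings. Thus
\[
\E r^{\mathcal N}\le r^{n/2}+8^{l-j}4^n2^n16^{-n}=o(1),
\]
because $n\to\infty$ while $l-j$ stays bounded. Altogether $Q_{T'}(L)\le64\cdot2^{j-l}+o(1)$.
\end{proof}

Consider a stop that follows a stop of much greater length at another temperature. By Theorem \ref{t:age} it creates order well below its own length $R$, and by Theorem \ref{t:rej} there is little order well above $R$. The domain size is therefore given by Eq.~(\ref{e:R}) within constant factors, however long the earlier wait was. This establishes i) and iii), with $\psi=2$.

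\subsection{Temperature cycles: relaxation and multiple memory}

Compare two protocols that coincide up to a time $t_c$, after at least one stage. The first continues with an \emph{excursion}, made of arbitrary stages of length at most $R_e$, and then with a stop of length $R$ at $T$. The second, the \emph{reference}, omits the excursion and goes directly to this stop. Both may then continue with the same further stages, in which a field $|H|\le H_0$ is allowed.

\begin{theorem}[Recovery]\label{t:mem}
Suppose that $R\ge AR_e$, where $A=2^m$ is an absolute constant. Take any set of $(\ln t)^{O(1)}$ spins and consider their trajectory from the end of the stop onwards. Its laws in the two protocols, given the couplings and $\sigma(t_c)$, have a total variation distance of negligible mean.
\end{theorem}

\begin{proof}
First compare the configurations at the end of the stop. Use the levels $K,k$ and the time $s$ of this stop, and cover the chosen spins by level-$K$ cells. Let $f$ and $f'$ be the point masses on the configurations of these cells at the start of the stop, without and with the excursion.

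We have $R_e^2\le\lambda R^2\le\kappa4^k$. By Lemma \ref{l:freeze} and Eq.~(\ref{e:scales}), the following hold in these cells except with negligible probability:
\begin{itemize}
\item[a)] no spin of rank $>k$ flips during the excursion;
\item[b)] no spin of rank $>k$ flips during the first time $s$ of the stop, in either protocol;
\item[c)] no terminal flips during the stop, in either protocol.
\end{itemize}
By c), the cells may be evolved independently with fixed terminals. By a), these terminals are the same in both protocols, and $\Pi_kf'=\Pi_kf$.

The total variation distance between $\Pi_kP_sf$ and $\Pi_kf$ is at most the probability that a spin of rank $>k$ flips within time $s$. Its mean is negligible by b), and the same holds for $f'$. Apply the second estimate of Lemma \ref{l:heal} in each cell. With errors of negligible mean,
\[
P_{t_w}f'\approx P_{t_w-s}\Pi_kP_sf'\approx P_{t_w-s}\Pi_kf'
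=P_{t_w-s}\Pi_kf\approx P_{t_w-s}\Pi_kP_sf\approx P_{t_w}f .
\]

For the further stages, take the smallest level $K'$ such that $\kappa4^{K'}$ is at least each of their squared lengths. Enlarge the set of spins to whole level-$K'$ cells. It still has $(\ln t)^{O(1)}$ sites, so the comparison just made applies to it. By Lemma \ref{l:freeze}, the terminals of these cells may then be held fixed. The two protocols apply the same Markov dynamics inside them, and this cannot increase the distance.
\end{proof}

In particular, the mean magnetization in a weak dc or ac field follows the reference curve up to a negligible error. This holds even at observation times much longer than the original wait time, and it is the counterpart of the relaxation experiment in Fig.~11 of Ref.~\cite{Jonsson}.

After an excursion of duration $t_2$ at $T_2$, a time $t_2^{A^2T_2/T}$ at $T$ suffices for recovery. Up to the constant $A^2$, this is the recovery time proposed on scaling grounds in Ref.~\cite{YLB}. For deep cooling it is much shorter than the excursion itself.

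We can now treat the experiment with many stops. Fix any $p\ge1$ and $0<\gamma\le A^{-2}$. Choose temperatures $T_*\ge T_0>T_1>\dots>T_p$ and wait times $t_j=t^{\alpha_j}$ whose lengths satisfy
\begin{equation}
R_{j+1}\le\gamma R_j\qquad(0\le j<p).
\label{e:sep}
\end{equation}
This allows equal wait times at well separated temperatures, or decreasing wait times at arbitrarily close temperatures.

On cooling, make the stop at $T_0$ and \emph{any subset} of the other $p$ stops. On heating, stay for a time $t_j^\gamma$ at each $T_j$, for $j=p,\dots,1$, and call this stay the $j$th \emph{reading}. The temperature changes may be instantaneous, or they may be ramps of length at most $\gamma R_p$. Let $L_j$ be a power of two within a factor two of $\gamma^{1/4}R_j$.

\begin{theorem}[Multiple memory]\label{t:multi}
For every $1\le j\le p$, at the end of the $j$th reading,
\begin{align*}
Q_{T_j}(L_j)&\ge1-CT_j-C\gamma^{1/4}-o(1)&&\text{if the stop at $T_j$ was made},\\
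Q_{T_j}(L_j)&\le C\gamma^{1/4}+o(1)&&\text{if it was not}.
\end{align*}
For $j<p$, at the end of the preceding reading, $Q_{T_j}(L_j)=o(1)$ in both cases.
\end{theorem}

\begin{proof}
Suppose that the stop was made. Everything between it and the $j$th reading is an excursion with lengths at most $\gamma R_j$. The reading has length $\gamma^{1/2}R_j\ge A\gamma R_j$. Since $Q$ is an average over pairs of spins, Theorem \ref{t:mem} lets us delete the excursion. What remains is a single stop of duration $t_j+t_j^\gamma$, and Theorem \ref{t:age} gives the first bound.

Suppose that the stop was not made. The last stop made above $T_j$ has length greater than $R_j$. All later stages, up to and including the $j$th reading, have length at most $\gamma^{1/2}R_j$. Theorem \ref{t:rej} gives the second bound.

For the last claim, apply Theorem \ref{t:rej} to the reading at $T_{j+1}$, with no stage after it. Then $R_e$ may be any small multiple of $(\ln t)^{1/2}$.
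\end{proof}

For small $T_0$ and $\gamma$, a single heating run therefore distinguishes all $2^p$ cooling histories. The order belonging to $T_j$ is absent before the system returns to that temperature. It then reappears on a scale much larger than the reading could have built by itself.

\section{Conclusions}

The coexistence of domain structures on many length scales, proposed in Ref.~\cite{Jonsson}, holds in a frustrated Ising spin-glass with fixed couplings and ordinary single-spin dynamics. On the 3d hierarchical lattice, logarithmic growth, rejuvenation and the recovery of any number of stops all follow from the Hamiltonian. On the cubic lattice, any positive concentration of interstitial spins guarantees a finite overlap length for every temperature shift.

The results have clear limits. The memory theorems are asymptotic in time and hold at low temperature, and their constants are too crude for comparison with data. They show that the domains and the response are restored, but they do not give the depth or shape of a dip in $\chi''$. Indeed, simulations on this lattice have not shown the experimental maximum in the relaxation rate \cite{RR}.

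Two questions remain for the cubic lattice. The bound on $\ell$ diverges as $c\to0$, so chaos in the undecorated model is still open. Also, Lemma \ref{l:freeze} uses the large coordination numbers of the hierarchical lattice. A proof of memory along these lines in Euclidean space would need an ordered phase and a collective barrier in place of that lemma.

\end{document}
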